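# A short proof of Kerman's theorem on periodic orbits near a symplectic minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerman proved a cup-length lower bound for the number of periodic orbits on every energy level near a symplectic Morse–Bott minimum, under global resonance conditions. We give a short, self-contained proof. The orbits are found by one application of the finite-dimensional implicit function theorem. They are counted using the fact that a volume form on a closed manifold is not exact.

## 1. Introduction

### Setting

Let $H$ be a smooth function on a symplectic manifold $(N^{2n},\Omega)$, and define $X$ by $\Omega(X,\cdot)=dH$. Suppose that $H$ attains its minimum $0$ along a closed symplectic submanifold $M^{2m}$, with $m<n$. Suppose also that the minimum is Morse–Bott: at each $x\in M$ the Hessian $H''_x$ has kernel $T_xM$.

As in [K], $CL(M)$ is the largest number of positive-degree classes in $H^*(M;\mathbb R)$ with nonzero product. We take $M$ connected; otherwise, use a component of largest cup-length.

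The field $X$ vanishes on $M$. Its linearization $A_x\colon T_xN\to T_xN$ satisfies
$$\Omega(A_xu,v)=H''_x(u,v).$$
Hence $e^{tA_x}$ preserves $\Omega_x$ and $H''_x$, and it is the identity on $T_xM$. On the symplectic complement $E_x=(T_xM)^\Omega$ it is orthogonal for the inner product $H''_x$. So $A_x$ is diagonalizable over $\mathbb C$, and its eigenvalues on $E_x$ are $\pm ia_1(x),\dots,\pm ia_{n-m}(x)$ with $a_j(x)>0$. Up to a common constant factor, these *frequencies* are Kerman's eigenvalues of the normal Hessian.

Kerman's *global resonance conditions* require that a relation $a_i=ka_j$, $k\in\mathbb N$, holds everywhere on $M$ or nowhere. The multiplicities are then constant, so the $a_j$ are smooth. The frequencies are divided into $q$ *classes*. Of any two frequencies in one class, one is an integer multiple of the other, and this never happens for frequencies in different classes.

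**Theorem 1** (Kerman [K, Theorem 2.1]). *Under these conditions, for every sufficiently small $\varepsilon>0$, the level $\{H=\varepsilon^2\}$ carries at least $q\,CL(M)+(n-m)$ geometrically distinct periodic orbits of $X$.*

We prove it in a slightly more general form. Call a smooth function $T\colon M\to(0,\infty)$ a *period function* if the spaces
$$F_x=\{v\in E_x: e^{T(x)A_x}v=v\}$$
have constant dimension $2r>0$. They then form a smooth subbundle $F\subset E$.

**Theorem 2.** *Let $T_1,\dots,T_q$ be period functions whose bundles $F_1,\dots,F_q$ have ranks $2r_1,\dots,2r_q$ and pairwise meet only in the zero section. For every sufficiently small $\varepsilon>0$, the level $\{H=\varepsilon^2\}$ carries at least $\sum_i\big(CL(M)+r_i\big)$ geometrically distinct periodic orbits of $X$.*

To deduce Theorem 1, put $T_i=2\pi/b_i$, where $b_i$ is the smallest frequency in the $i$-th class. The frequencies that are integer multiples of $b_i$ are exactly those of that class. Thus $E=F_1\oplus\dots\oplus F_q$ and $\sum r_i=n-m$.

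### Previous work

When $M$ is a point, the bound $n$ is the Weinstein–Moser theorem [W1, Mo]. Ginzburg [G] treated magnetic flows on surfaces. Ginzburg and Kerman [GK1] obtained Betti number bounds when all frequencies are equal and the orbits are nondegenerate. Without resonance conditions, Floer theory gives one orbit on every low level (Ginzburg–Gürel [GG] under topological hypotheses, Usher [U] in general).

The only proof of Theorem 1 known to me is Kerman's. It rests on Bottkol's normal form for vector fields near a periodic manifold [B], a version of which is reproved in [AB]. The recent bifurcation theorem of Benedetti, Bimmermann and Sanjay [BBS], in the same setting, also uses a normal form of Bottkol's type.

### What is new

The contribution is the proof. It replaces each stage of the known argument by an elementary one.

| Stage | In [K] | Here |
|---|---|---|
| Limit $\varepsilon\to0$ | Symplectic neighbourhood theorem, and a singular rescaling of $\Omega$ | Taylor's formula |
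| Reduction | Bottkol's theorem, which uses Banach spaces of vector fields | A square system of finitely many equations, with an explicit linearization |
| Variational principle | A 1-form, proved exact by a cohomological argument | The area of a cone |
| Count | Critical point theory on orbifolds, and the cohomology of weighted projective bundles | A gradient flow and Stokes' theorem |

No result from the papers cited is used. We also prove that the orbits found are geometrically distinct, a point left implicit in [K].

Several ideas are borrowed. Adding a resonant forcing term, and detecting its vanishing by the action, is due to Moser [Mo]; see also [W2]. Describing small loops in charts centred on $M$ follows [GK2], where the device is credited to Weinstein. Lemma 6 is the classical Lusternik–Schnirelmann argument, applied to basic forms as in K-contact geometry (cf. [R]).

## 2. Closing up the orbits

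Fix a period function $T$, with bundle $F$ of rank $2r$, and consider the sphere bundle
$$\pi\colon\Sigma=\{\xi\in F: H''(\xi,\xi)=2\}\to M .$$
We always write $x=\pi(\xi)$ and $\Sigma_x=\pi^{-1}(x)$, and we abbreviate $A=A_x$, $T=T(x)$. Let
$$V_x=\ker(e^{TA}-1)=T_xM\oplus F_x .$$
This space is symplectic. Indeed, the summands are $\Omega$-orthogonal, $T_xM$ is symplectic, and $F_x$ is $A$-invariant with $\Omega(Av,v)>0$ for $v\ne0$.

Each $v\in V_x$ defines a 1-periodic loop $\hat v(t)=e^{tTA}v$. The formula $t\cdot\xi=\hat\xi(t)$ defines an action of $S^1=\mathbb R/\mathbb Z$ on $\Sigma$ without fixed points. We call its orbits *circles*. Put
$$W_\xi=\{v\in V_x:\Omega(v,\xi)=0\}.$$
Since $\Omega(A\xi,\xi)=H''(\xi,\xi)=2$, we have
$$V_x=W_\xi\oplus\mathbb RA\xi,\qquad V_x=T_xM\oplus T_\xi\Sigma_x\oplus\mathbb R\xi. \tag{1}$$

Choose any Riemannian metric on $N$. For $x\in M$ and $z$ in a ball of fixed large radius in $T_xN$, set
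$$X_\varepsilon(z)=\varepsilon^{-1}(\exp_x^*X)(\varepsilon z),\qquad H_\varepsilon(z)=\varepsilon^{-2}H(\exp_x\varepsilon z).$$
By Taylor's formula these extend smoothly in $(x,z,\varepsilon)$ across $\varepsilon=0$, with $X_0(z)=Az$ and $H_0(z)=\frac12H''(z,z)$.

Given $(\xi,\varepsilon)$, our unknowns are $(y,w,\tau)\in T_xN\times W_\xi\times\mathbb R$. Let $z(t)\in T_xN$ solve the forced equation
$$\dot z=\tau X_\varepsilon(z)+\hat w(t),\qquad z(0)=y. \tag{2}$$
We impose the conditions
$$z(1)=z(0),\qquad \int_0^1\Omega_x(z,\hat v)\,dt=0\ \ \text{for all }v\in W_\xi,\qquad \int_0^1H_\varepsilon(z)\,dt=1. \tag{3}$$
These are $2n+\dim W_\xi+1$ equations in the same number of unknowns.

**Lemma 3.** *For small $|\varepsilon|$ and all $\xi\in\Sigma$, the system (3) has a unique solution $(y_\xi,w_\xi,\tau_\xi)$ near $(\xi,0,T)$. It is smooth in $(\xi,\varepsilon)$ and equals $(\xi,0,T)$ at $\varepsilon=0$. The corresponding curves $z_\xi$ are 1-periodic and satisfy $z_{\theta\cdot\xi}(t)=z_\xi(t+\theta)$.*

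*Proof.* At $\varepsilon=0$ the triple $(\xi,0,T)$ gives $z=\hat\xi$, which satisfies (3). Let $(y',w',\tau')$ lie in the kernel of the linearization of (3) at this solution, and put $p=w'+\tau'A\xi\in V_x$. The variation $\zeta$ of $z$ solves $\dot\zeta=TA\zeta+\hat p$ with $\zeta(0)=y'$, so
$$\zeta(t)=e^{tTA}(y'+tp).$$

The first condition gives $p=(1-e^{TA})y'$. The map $1-e^{TA}$ is diagonalizable, so its image meets its kernel $V_x$ only in $0$. Hence $p=0$ and $y'\in V_x$. By (1), $w'=0$ and $\tau'=0$.

The second condition now says that $y'$ is $\Omega$-orthogonal to $W_\xi$. Since $V_x$ is symplectic, $y'\in\mathbb R\xi$. The third condition says that $H''(\xi,y')=0$, so $y'=0$.

The linearization is therefore invertible. Apply the implicit function theorem in local trivializations over $\Sigma$. By compactness of $\Sigma$, it gives existence, smoothness, and uniqueness in a neighbourhood of uniform size.

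The curve $z_\xi$ extends 1-periodically because $\hat w_\xi$ is 1-periodic. Since $W_{\theta\cdot\xi}=e^{\theta TA}W_\xi$, the shifted curve $z_\xi(\cdot+\theta)$ solves (2) and (3) for the point $\theta\cdot\xi$, with data $(z_\xi(\theta),\hat w_\xi(\theta),\tau_\xi)$. These data tend to $(\theta\cdot\xi,0,T)$ as $\varepsilon\to0$, uniformly in $\xi$ and $\theta$. Uniqueness gives the last assertion. ∎

We now have a family of loops in $N$,
$$\gamma_\xi(t)=\exp_x(\varepsilon z_\xi(t)).$$
Write $D_t$ for the differential of $\exp_x$ at $\varepsilon z_\xi(t)$. Equations (2) and (3) give
$$\dot\gamma_\xi=\tau_\xi X(\gamma_\xi)+\varepsilon D_t\hat w_\xi,\qquad \int_0^1H(\gamma_\xi)\,dt=\varepsilon^2. \tag{4}$$
If $w_\xi=0$, then $\gamma_\xi$ traces a closed orbit of $X$. As $H$ is constant along that orbit, it lies on $\{H=\varepsilon^2\}$.

## 3. The forcing vanishes where the area is critical

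Let $f_\varepsilon(\xi)$ be the symplectic area of the cone over $\gamma_\xi$:
$$f_\varepsilon(\xi)=\int_{[0,1]\times S^1}c_\xi^*\Omega,\qquad c_\xi(s,t)=\exp_x(s\varepsilon z_\xi(t)).$$
By Lemma 3, $f_\varepsilon$ is a smooth $S^1$-invariant function on $\Sigma$.

**Lemma 4.** *For small $\varepsilon>0$, we have $w_\xi=0$ at every critical point $\xi$ of $f_\varepsilon$.*

*Proof.* Let $\partial_\eta$ denote the derivative with respect to $\xi$ in the direction $\eta\in T_\xi\Sigma$. Since $\Omega$ is closed, Stokes' theorem gives
$$df_\varepsilon(\eta)=\int_0^1\Omega(\partial_\eta\gamma_\xi,\dot\gamma_\xi)\,dt .$$
(The boundary $s=0$ contributes nothing, because $c_\xi(0,t)$ is independent of $t$.) Differentiating the second equation in (4) gives $\int_0^1\Omega(X,\partial_\eta\gamma_\xi)\,dt=0$. The first equation in (4) then yields
$$df_\varepsilon(\eta)=\varepsilon\int_0^1\Omega(\partial_\eta\gamma_\xi,D_t\hat w_\xi)\,dt. \tag{5}$$

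As $\varepsilon\to0$, we have $D_t\to\mathrm{id}$, and the following limits hold uniformly for bounded $\eta$.

* For every $\eta$, we have $\partial_\eta\gamma_\xi\to d\pi(\eta)$. This is because $\gamma_\xi\equiv\pi(\xi)$ at $\varepsilon=0$.
* For vertical $\eta\in T_\xi\Sigma_x$, we have $\varepsilon^{-1}\partial_\eta\gamma_\xi=D_t\,\partial_\eta z_\xi\to\hat\eta$. This is because $x$ stays fixed and $z_\xi=\hat\xi$ at $\varepsilon=0$.

Suppose the lemma fails. Then there are $\varepsilon_k\to0$ and critical points $\xi_k$ of $f_{\varepsilon_k}$ with forcing vectors $w_k\neq0$. Passing to a subsequence, we may assume that $\xi_k\to\xi$ and that $w_k/|w_k|$ tends to a unit vector $v\in W_\xi$.

Every $\eta\in T_\xi\Sigma$ is a limit of vectors $\eta_k\in T_{\xi_k}\Sigma$, which we take vertical if $\eta$ is vertical. The expression (5) vanishes on $\eta_k$. Divide it by $\varepsilon_k|w_k|$, or by $\varepsilon_k^2|w_k|$ in the vertical case, and let $k\to\infty$. Since $e^{tTA}$ is symplectic and fixes $T_xM$, we obtain
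$$\Omega(d\pi(\eta),v)=0\quad(\eta\in T_\xi\Sigma),\qquad \Omega(\eta,v)=0\quad(\eta\in T_\xi\Sigma_x).$$
Also $\Omega(\xi,v)=0$, because $v\in W_\xi$. By (1), the nonzero vector $v\in V_x$ is $\Omega$-orthogonal to all of $V_x$. This is impossible, as $V_x$ is symplectic. ∎

## 4. Different circles give different orbits

Carry out the construction for each of $T_1,\dots,T_q$. The sphere bundles $\Sigma_1,\dots,\Sigma_q$ are disjoint compact submanifolds of $E$.

**Lemma 5.** *For small $\varepsilon>0$, the map $u_\varepsilon\colon\Sigma_1\sqcup\dots\sqcup\Sigma_q\to N$, $u_\varepsilon(\xi)=\gamma_\xi(0)$, is injective.*

*Proof.* Use $\exp|_E$ to identify a neighbourhood of $M$ in $N$ with a neighbourhood of the zero section in $E$. The point $u_\varepsilon(\xi)=\exp_x(\varepsilon y_\xi)$ is smooth in $(\xi,\varepsilon)$. At $\varepsilon=0$ it equals $x$, and its $\varepsilon$-derivative there is $\xi\in E_x$. Hence the fibrewise multiple $\varepsilon^{-1}u_\varepsilon(\xi)\in E$ extends smoothly to $\varepsilon=0$, where it is the inclusion $\xi\mapsto\xi$. A map that is $C^1$-close to an embedding of a compact manifold is injective. ∎

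By Lemma 3, $\gamma_\xi(t)=u_\varepsilon(t\cdot\xi)$. So Lemmas 4 and 5 show that $u_\varepsilon$ maps the critical circles of the $q$ area functions onto pairwise disjoint, nonconstant periodic orbits in $\{H=\varepsilon^2\}$. It remains to count these circles.

## 5. Counting critical circles

Let $R$ be the nowhere vanishing vector field that generates the action on $\Sigma$. A form $\beta$ is *basic* if it is invariant and $i_R\beta=0$. Basic forms are closed under $d$ and $\wedge$, and they include all forms pulled back from $M$. Write $\beta\sim\beta'$ if $\beta-\beta'=d\mu$ with $\mu$ basic. This relation respects products of closed basic forms.

**Lemma 6.** *If a smooth invariant function $f$ on $\Sigma$ has at most $k$ critical circles, then $\beta_1\wedge\dots\wedge\beta_k\sim0$ for all closed basic forms $\beta_j$ of positive degree.*

*Proof.* Fix an invariant metric, and let $\psi^t$ be the negative gradient flow of $f$. It commutes with the action. Let $c_1<\dots<c_l$ be the critical values, so $l\le k$, and put $c_{l+1}=\infty$.

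Let $K_j$ be the union of the critical circles at level $c_j$. Contract a tubular neighbourhood of $K_j$ radially, using a cutoff function of the distance to $K_j$. This gives a smooth map $\rho_j\colon\Sigma\to\Sigma$, equivariantly homotopic to the identity, that sends an open neighbourhood $U_j$ of $K_j$ into $K_j$.

We claim that every compact set $C\subset\{f<c_{j+1}\}$ is covered by $\psi^{-t_1}(U_1),\dots,\psi^{-t_j}(U_j)$ for suitable times $t_i$. For $j=0$ the set $C$ is empty. For $j\geq1$, the map $\psi^1$ sends $\{f\le c_j\}$ into the open set $\{f<c_j\}\cup U_j$. By compactness it does the same to $\{f\le c_j+\delta\}$ for some $\delta>0$. There are no critical values in $(c_j,\max_Cf]$, so $\psi^t(C)\subset\{f\le c_j+\delta\}$ for some $t$. Thus $\psi^{t+1}(C)\setminus U_j$ is a compact subset of $\{f<c_j\}$, and the claim follows by induction.

Apply the claim to $C=\Sigma$ with $j=l$, and put $g_j=\rho_j\circ\psi^{t_j}$ for $1\le j\le l$. On the open set $\psi^{-t_j}(U_j)$ the differential of $g_j$ takes values in $\mathbb RR$, so $g_j^*\beta_j$ vanishes there. These sets cover $\Sigma$.

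If $G\colon[0,1]\times\Sigma\to\Sigma$ is an equivariant homotopy from the identity to $g_j$, then
$$g_j^*\beta_j-\beta_j=d\int_0^1 i_{\partial_s}G^*\beta_j\,ds ,$$
and the integral is a basic form. Therefore
$$\beta_1\wedge\dots\wedge\beta_l\sim g_1^*\beta_1\wedge\dots\wedge g_l^*\beta_l=0 .$$
Multiplying by the remaining forms proves the lemma. ∎

**Lemma 7.** *Every smooth invariant function on $\Sigma$ has at least $CL(M)+r$ critical circles.*

*Proof.* On each ellipsoid $\Sigma_x\subset F_x$ consider the standard contact form
$$\alpha_\xi(\eta)=\Omega(\eta,\xi)/(2T).$$
It is invariant, and $\alpha(R)=1$ because $R(\xi)=TA\xi$. Extend these fibrewise forms to a 1-form on $\Sigma$ and average over $S^1$. The resulting form $\alpha$ is invariant and has the same restrictions to the fibres. In particular $\alpha(R)=1$, so $d\alpha$ is basic.

Let $\nu=(\Omega|_M)^m$. Since $\alpha\wedge(d\alpha)^{r-1}$ restricts to a volume form on every fibre,
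$$\mathrm{vol}=\alpha\wedge(d\alpha)^{r-1}\wedge\pi^*\nu$$
is a volume form on $\Sigma$.

Let $\ell=CL(M)$. Choose closed forms $\sigma_1,\dots,\sigma_\ell$ on $M$, of positive degree, whose product is not exact. By Poincaré duality and the maximality of $\ell$, this product has top degree. So it is cohomologous to a nonzero multiple of $\nu$. (If $M$ is a point, the product is empty and $\nu=1$.)

Suppose an invariant function has at most $\ell+r-1$ critical circles. Apply Lemma 6 to $r-1$ copies of $d\alpha$ and the $\ell$ forms $\pi^*\sigma_j$. It gives $(d\alpha)^{r-1}\wedge\pi^*\nu=d\mu$ with $\mu$ basic. Then
$$\mathrm{vol}=\alpha\wedge d\mu=d\alpha\wedge\mu-d(\alpha\wedge\mu).$$
The form $d\alpha\wedge\mu$ has top degree and is annihilated by $i_R$, so it is zero. Thus $\mathrm{vol}$ is exact, contradicting Stokes' theorem. ∎

By Lemma 7, the area function on $\Sigma_i$ has at least $CL(M)+r_i$ critical circles. By Section 4, all these circles give distinct periodic orbits on $\{H=\varepsilon^2\}$. This proves Theorem 2, and hence Theorem 1. ∎

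## 6. Remarks on the hypotheses

**The supplementary statements in [K].** The bound for a single stable eigenvalue set [K, Remark 2.3] is the case $q=1$ of Theorem 2. If $M$ has codimension two, take $T=2\pi/a_1$. Then $f_\varepsilon$ descends to a smooth function on $\Sigma/S^1=M$. So the number of orbits is at least the minimal number of critical points of a function on $M$, as in [K]. Properness of $H$, assumed in [K], was not needed.

**The meaning of "classes".** Integer dependence need not be transitive, as the frequencies $2,3,6$ show. The division into classes is therefore part of the hypothesis of Theorem 1.

Theorem 2 also allows looser classes. It gives the same bound for any partition of the frequencies in which each class has a common period $T_i(x)$ at which no mode of another class closes up. This is exactly the nondegeneracy of the periodic submanifolds that the proof in [K] requires, so Theorem 2 covers every case to which that proof applies. The partition $\{2,3,6\},\{5\}$ is admissible for neither proof, while the single class $\{2,3,5,6\}$ is admissible for both.

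When $M$ is a point, grouping the frequencies by rational dependence is always admissible. Theorem 2 then gives the Weinstein–Moser bound $n$ with no resonance assumption.
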